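# Supermajority admission: the three-quarters law and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group grows by holding elections among random candidates. Each member votes for the nearest candidate, and admission requires a fraction $p$ of the votes. Alon, Feldman, Mansour, Oren and Tennenholtz conjectured that, for uniform opinions on an interval, the group polarizes when $p>3/4$ and has a continuous limit when $p<3/4$. We prove this, settle the critical case, and find the growth rate. We then determine the polarization threshold for every atomless distribution on a bounded interval and every number of candidates. For pairwise elections in convex bodies of dimension at least two, we show that the transition disappears. We construct smooth distributions for which the group's composition can oscillate forever, answering two problems of Feldheim and Feldheim. Finally, we determine the growth rate under consensus in the square, closing a gap left by Suzuki and Vetta.

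## 1. Introduction

### The model

Fix $p\in(1/2,1)$ and put $q=1-p$. Fix $k\ge2$ and a probability measure $\nu$ on $\mathbb R^d$, atomless if $d=1$ and with a density if $d\ge2$. The initial group is any finite nonempty collection of points in the interior of the convex hull of $\operatorname{supp}\nu$.

In each election, a *slate* of $k$ independent candidates is drawn from $\nu$. Every member votes for the nearest candidate; ties have probability zero. A candidate who receives at least a fraction $p$ of the votes joins the group. If there is no such candidate, nobody joins.

After $t$ elections, let $N_t(B)$ be the number of members in $B$, let $N_t$ be the size of the group, and put $\mu_t=N_t(\cdot)/N_t$. Let $\Lambda_t(B)$ be the conditional probability that the next election admits a member in $B$, and put $\lambda_t=\Lambda_t(\mathbb R^d)$. Note that $\Lambda_t\le k\nu$.

The group **stays open** if $\inf_t\lambda_t>0$. It then grows linearly, and every weak limit point of $\mu_t$ has a bounded density with respect to $\nu$. A group on $[0,1]$ **polarizes** if, for every $\varepsilon>0$, we have $\Lambda_t[\varepsilon,1-\varepsilon]=0$ for all large $t$.

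### Previous results

Alon et al. [1] introduced the model for $k=2$ and $\nu$ uniform on $[0,1]$. They proved that simple majority leads to a triangular distribution and that consensus polarizes. For intermediate $p$ they analyzed a one-sided variant, in which a founder at an endpoint has a veto. For the process above they conjectured a transition at $p=3/4$, and they asked about other distributions and more candidates.

Feldheim and Feldheim [2] proved that the one-sided variant converges almost surely for every distribution on a half-line, and that its limit is random in the critical uniform case. They posed two problems. Problem 1 asks whether convergence persists when the founder may hold any opinion, even for $d=1$. Problem 2 asks whether the process without a veto always converges, and whether it still drifts to the extremes.

Suzuki and Vetta [4] studied consensus in the plane. They proved that $\mathbb EN_t$ has order $t^{1/8}$ in the disc, and that in the square its order lies between $\log t$ and $\log t\log\log t$.

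### New results

For $u\ge0$ put $\ell_u(x)=2(u-|x-u|)_+$. For $0<\xi\le1/2$, let $\Pi_\xi$ be the probability measure on $[0,1]$ with density $(\ell_\xi(x)+\ell_\xi(1-x))/(4\xi^2)$.

**Theorem 1 (the three-quarters conjecture).** *Let $k=2$ and let $\nu$ be uniform on $[0,1]$. The following hold almost surely.*

*(a) If $p<3/4$, then $\mu_t\to\Pi_\xi$ and $N_t/t\to4\xi^2$, where $\xi=1/(3-\sqrt{3-4p})$.*

*(b) If $p=3/4$, the same limits hold with a random $\xi\in(0,1/3]$. This $\xi$ is not constant: $\mathbb P(\xi<\varepsilon)>0$ for every $\varepsilon>0$.*

*(c) If $p>3/4$, the group polarizes, $\mu_t\to\frac12(\delta_0+\delta_1)$, and $N_t/t^{4(1-p)}$ converges to a limit in $(0,\infty)$.*

Now let $\nu$ be any atomless law whose support has convex hull $[0,1]$, and let $F$ be its distribution function. For an ordered slate $Y_1<\dots<Y_k$, define
$$G_0(x)=\mathbb P\Big(\tfrac{Y_{k-1}+Y_k}2\le x\Big),\qquad G_1(x)=\mathbb P\Big(\tfrac{Y_1+Y_2}2\ge x\Big),$$
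$$x_0(w)=\max\{x\in[0,1]:F(x)^k\le w\},\qquad x_1(w)=\min\{x\in[0,1]:(1-F(x))^k\le w\},$$
$$g(w)=G_0(x_0(w))+G_1(x_1(w)),\qquad \kappa=\limsup_{w\downarrow0}\frac{g(w)}w\in[2,\infty],\qquad p_c=1-\frac1\kappa .$$

**Theorem 2 (the threshold on the line).** *Let $k\ge2$.*

*(a) If $p<p_c$, the group stays open almost surely.*

*(b) If $p>p_c$, then with positive probability the group polarizes and $N_t\le t^{q\kappa+o(1)}$.*

*(c) Suppose $F(x)$ and $1-F(1-x)$ are regularly varying at $0$ with indices $\alpha,\beta>0$. Then $\kappa=\kappa_k(\alpha)+\kappa_k(\beta)$, where*
$$\kappa_k(\alpha)=k\alpha\int_0^2y^{\alpha-1}\min(y,2-y)^{\alpha(k-1)}\,dy .$$
*If $p>p_c$, then almost surely on the event of polarization,*
$$N_t=t^{q\kappa+o(1)},\qquad \mu_t\to\frac{\kappa_k(\alpha)\delta_0+\kappa_k(\beta)\delta_1}{\kappa}.$$

*(d) If instead $\nu$ has unbounded support in $\mathbb R$ and $k=2$, the group stays open almost surely for every $p<1$.*

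Since $\kappa_k(1)=2$, **the threshold is $3/4$ for every number of candidates and every density that is continuous and positive at the two endpoints.** For comparison, when $k=2$ the threshold is $13/16$ for the triangular law and $1-1/\pi$ for the arcsine law.

**Theorem 3 (no transition in higher dimensions).** *Let $d\ge2$ and $k=2$. Suppose $\nu$ is supported on a convex body, on which its density is bounded above and below by positive constants. Then for every $p<1$ the group stays open almost surely.*

**Theorem 4 (non-convergence).** *Let $k=2$. For every $p\in(1/2,1)$ there is a smooth, compactly supported density on $\mathbb R$ with the following property. From every initial group in the interior of its support, $\mu_t$ fails to converge with positive probability. The same holds for the process started from a founder at $0$ who vetoes the candidate farther from him.*

Thus both convergence questions in [2] have negative answers, and Theorem 2 answers the question about drift to the extremes.

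**Theorem 5 (consensus in the square).** *Let $p=1$ and $k=2$, and let $\nu$ be uniform on $[0,1]^2$. As in [4], start from a fixed number of uniform points. Then $\mathbb EN_t=\Theta(\log t\log\log t)$.*

In Theorem 2(b), "positive probability" cannot be replaced by "probability one"; see the end of Section 7. We do not treat $p=p_c$ for general $\nu$, and Theorem 3 does not assert that $\mu_t$ converges.

We borrow from [2] the idea of controlling a quantile through a walk with drift and through barriers. The logarithmic factor attached to thin caps appears in [4]. Growth exponents that depend on a quantile also occur for the percentile selection rules of [6].

Constants $c,C>0$ may change from line to line. In almost sure statements, they and the meaning of "large $t$" may depend on the sample point.

## 2. Preliminaries

Members are interior points, so in all our settings a unanimous election has positive probability. Hence $N_t\to\infty$ almost surely.

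Call a set $B$ **light** if $N(B)\le qN$. For $q'<q$, call a finite family $\mathcal B$ of sets a **$q'$-barrier** if there is $\lambda_*>0$ such that every group for which all sets of $\mathcal B$ are light satisfies
$$\lambda\ge\lambda_*,\qquad \Lambda(B)\le q'\lambda\quad(B\in\mathcal B).$$

**Lemma 6.** *Let $\mathcal B_1,\mathcal B_2,\dots$ be $q'$-barriers with at most $m$ sets each. Suppose every finite set of interior points is disjoint from all sets of some $\mathcal B_i$. Then almost surely there is an $i$ such that all sets of $\mathcal B_i$ are light at all large times. In particular, the group stays open.*

*Proof.* Choose $\gamma>0$ with $e^{-\gamma q}(1+q'(e^\gamma-1))\le1$. At time $s$, choose a barrier whose sets contain no member. For each of its sets $B$, the process $\exp(\gamma(N_t(B)-qN_t))$ is a supermartingale until some set of the barrier ceases to be light. The conditional probability that this ever happens is therefore at most $me^{-\gamma qN_s}$. Let $s\to\infty$. ∎

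Now let $d=1$. Let $a_t$ and $b_t$ be the $(\lfloor qN_t\rfloor+1)$-th smallest and largest members. Then $a_t\le b_t$, and
$$N_t(-\infty,x)\le qN_t\iff x\le a_t,\qquad N_t(x,\infty)\le qN_t\iff x\ge b_t. \tag{1}$$

The rightmost candidate wins exactly when $(Y_{k-1}+Y_k)/2\le a_t$. We call this a *left admission*. The conditional intensity of left admissions is $L_{a_t}$, where
$$L_a(dy)=kF(\min(y,2a-y))^{k-1}\,\nu(dy).$$
This measure increases with $a$ and has mass $G_0(a)$. *Right admissions* are defined symmetrically.

By (1), the Voronoi cell of any winner contains $[a_t,b_t]$. On $[0,1]$ this has two consequences.

* **(V1)** If $b_t>(1+x)/2$, a winner in $[0,x]$ must be the rightmost candidate. The mirror statement also holds.
* **(V2)** If $b_t-a_t>1/2$, every admission is a left or right admission, and so lies in $[0,2a_t]\cup[2b_t-1,1]$.

It follows that polarization is equivalent to $a_t\to0$ and $b_t\to1$.

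Put $A_t(B)=\sum_{s<t}\Lambda_s(B)$ and $A_t=A_t(\mathbb R)$.

**Lemma 7.** *For any adapted rule that admits at most one candidate from each slate, almost surely*
$$N_t(I)=A_t(I)+O\big(\sqrt{A_t(I)\log t}+\log t\big)$$
*uniformly over intervals $I$.*

*Proof.* Freedman's inequality [5] gives
$$\mathbb P\big(|N_t(I)-N_0(I)-A_t(I)|\ge x,\ A_t(I)\le v\big)\le2e^{-x^2/(2v+2x)}.$$
Partition $\mathbb R$ into $t$ intervals of $\nu$-measure $1/t$. Apply the inequality to the $O(t^2)$ unions of consecutive cells, with dyadic $v\in[1,2t]$ and $x=C(\sqrt{v\log t}+\log t)$, and use Borel–Cantelli. Any interval lies between two such unions whose values of $A_t$ differ by at most $2k$. ∎

## 3. Below the threshold

*Proof of Theorem 2(a).* Choose $\kappa'$ with $1/q<\kappa'<\kappa$. There are arbitrarily small $w$ with $g(w)\ge\kappa'w$. We claim that for such $w$, if small enough, the sets $B_0=[0,x_0(w))$ and $B_1=(x_1(w),1]$ form a $(1/\kappa')$-barrier.

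If both sets are light, then $\lambda\ge g(w)\ge\kappa'w$. If $b>3/4$, then (V1) gives $\Lambda(B_0)\le w\le\lambda/\kappa'$. If $b\le3/4$, then $\lambda\ge G_1(3/4)>0$ while $\Lambda(B_0)\le kw^{1/k}$, so again $\Lambda(B_0)\le\lambda/\kappa'$ for small $w$. The set $B_1$ is symmetric.

Lemma 6 proves (a), and also shows that almost surely
$$\liminf a_t>0,\qquad\limsup b_t<1. \tag{2}$$
∎

*Proof of Theorem 2(d).* By reflection, assume the support is unbounded above. Theorem 1 of [3] states that independent, nonnegative, unbounded random variables $X,Y$ satisfy
$$\limsup_{x\to\infty}\frac{\mathbb P(X+Y>2x)}{\mathbb P(X>x)\,\mathbb P(Y>x)}=\infty .$$
Apply it to $\nu$ conditioned on $[0,\infty)$. For each $\varepsilon>0$ we obtain arbitrarily large $x$ with $(1-F(x))^2\le\varepsilon^2G_1(x)$.

If $B=(x,\infty)$ is light, then $\lambda\ge G_1(x)$. We also have $\lambda\ge F(a)^2$. If the winner is in $B$ and the loser is not, the loser lies to the left of $a$. Hence
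$$\Lambda(B)\le(1-F(x))^2+2(1-F(x))F(a)\le(\varepsilon^2+2\varepsilon)\lambda .$$
Take $\varepsilon$ small and apply Lemma 6. ∎

## 4. Above the threshold

We work on $[0,1]$ and put
$$U_t=F(a_t)^k,\qquad V_t=(1-F(b_t))^k,\qquad r_t=qA_t/t,\qquad r_0=0.$$
Then
$$r_{t+1}=r_t+\frac{q\lambda_t-r_t}{t+1}. \tag{3}$$
The aim is to show that $U_t$ and $V_t$ are both asymptotic to $r_t$. This reduces the process to the scalar recursion (3).

### 4.1 Censoring

Let $w_t>0$ be levels determined by the history up to time $t$, with $x_0(w_t)\le1/10$ and $x_1(w_t)\ge9/10$. The **censored process** allows only left and right admissions, and uses the stricter cutoffs
$$\tilde a_t=\min(a_t,x_0(w_t)),\qquad\tilde b_t=\max(b_t,x_1(w_t))$$
in place of $a_t,b_t$. We use the same notation for this process, and put $\tilde U_t=\min(U_t,w_t)$ and $\tilde V_t=\min(V_t,w_t)$.

Censoring is *inactive* at time $t$ if $U_t,V_t\le w_t$. By (V2), the next step then agrees with the true process.

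**Lemma 8.** *Let $\mathcal P$ be a property of trajectories that is unaffected by adding or deleting finitely many initial steps. Suppose that, with positive probability, censoring is eventually inactive and the censored process has $\mathcal P$. Then the true process has $\mathcal P$ with positive probability.*

*Proof.* Let $\mathcal S$ be the set of groups from which the true process has $\mathcal P$ with positive probability. For some $T$, the censored group at time $T$ is in $\mathcal S$ with positive probability. This remains true if we also require its admission times to be a suitable fixed sequence $t_1<\dots<t_n\le T$.

Every censored admission is valid under the true rule. So feeding the slates numbered $t_1,\dots,t_n$ to the true process produces the same group. These slates have the same joint law as the first $n$ slates. Hence the true process is in $\mathcal S$ at time $n$ with positive probability. ∎

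### 4.2 Comparing the quantiles with $r_t$

The next two lemmas apply to both processes. For the true process we set $w_t=1$, so that $\tilde U_t=U_t$ and $\tilde V_t=V_t$. Given $x_*\in(0,1/2]$ and $w_*\in(0,1]$, consider the following event.

**(E)** For all large $t$, every member admitted in $[0,x_*]$ is the rightmost candidate of its slate, every member admitted in $[1-x_*,1]$ is the leftmost, and
$$w_t\ge\min\big(w_*,\,r_t+t^{-1}\log^2t\big).$$

For a censored process, the conditions on members always hold with $x_*=1/2$. Put $w^*=\min\big(w_*,F(x_*)^k,(1-F(1-x_*))^k\big)$.

**Lemma 9.** *Almost surely on (E), there is $c\in(0,1)$ such that, for all large $t$ and all intervals $I$,*
$$A_t\ge t^c,\qquad|N_t(I)-A_t(I)|\le t^{-c}A_t, \tag{4}$$
$$\tilde U_t,\tilde V_t\ge\min\big(w^*,(1-t^{-c})r_t\big). \tag{5}$$
*If $\liminf r_t>0$, we may take $c=1/4$.*

*Proof.* Let $M_t$ be the rightmost candidate in election $t$, and put $Z_t(x)=\#\{s\le t:M_s\le x\}$. On (E),
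$$N_t[0,x]\le Z_t(x)+C\qquad(x\le x_*). \tag{6}$$
Lemma 7 applies to $Z_t(x)$, whose compensator is $tF(x)^k$.

We have $N_t\to\infty$ for the censored process too. Otherwise $U_t$ would be eventually constant and positive. Then $\lambda_t\ge\tilde U_t\ge1/t$ for large $t$, contradicting the conditional Borel–Cantelli lemma.

Next we show that $N_t/\log t\to\infty$. Fix $j$, and consider a large $t$ with $Z_t(M_{t+1})<j$. Lemma 7 gives $F(M_{t+1})^k=O(t^{-1}\log t)$, so $M_{t+1}\le\min(x_*,x_0(w_t))$. By (6),
$$N_t[0,M_{t+1}]\le j+C\le qN_t.$$
Thus $M_{t+1}\le\tilde a_t$, and $M_{t+1}$ is admitted. The relative ranks of an i.i.d. atomless sequence are independent and uniform. Hence the number of such $t\le T$ is almost surely asymptotic to $j\log T$. Since $j$ is arbitrary, $N_t/\log t\to\infty$.

Lemma 7 now gives $N_t(I)=A_t(I)+O(\epsilon_tA_t)$, where $\epsilon_t=\sqrt{\log t/A_t}\to0$. If $a_t>x_*$, then $U_t\ge w^*$. If $a_t\le x_*$ and $U_t\le r_t$, then
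$$qN_t<N_t[0,a_t]\le Z_t(a_t)+C\le tU_t+O(\epsilon_tA_t).$$
So in every case $\tilde U_t\ge\min(w^*,(1-C\epsilon_t)r_t)$, and the same holds for $\tilde V_t$.

Since $A_t\le t$, it follows that $A_{t+1}-A_t=\lambda_t\ge\min(w^*,q/2)A_t/t$ for large $t$. So $A_t$ grows at least as fast as a positive power of $t$. Substituting this into $\epsilon_t$ gives (4) and (5). If $\liminf r_t>0$, then $\epsilon_t=O(\sqrt{\log t/t})$. ∎

**Lemma 10.** *Suppose in addition that $q\lambda_t\le\theta'r_t$ for some $\theta'<1$ and all large $t$. Then $r_t\to0$, and both $U_t$ and $V_t$ equal $(1+O(t^{-c/2}))r_t$.*

*Proof.* By (3), $r_t$ eventually decreases to $0$. Moreover, there are $\gamma>0$ and $s_0$ such that $r_s\ge(1+\gamma)r_t$ for $s_0\le s\le t/2$. The lower bounds on $U_t,V_t$ follow from (5).

Put $\delta=t^{-c/2}$ and $x=x_0((1+\delta)r_t)$. A slate lying entirely below $\min(\tilde a_s,x)$ produces a member below $x$. So for large $s<t$,
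$$\Lambda_s[0,x)\ge(1-s^{-c})\min\big(r_s,(1+\delta)r_t\big).$$
Summing over $s$ gives $A_t[0,x)\ge(1+\delta/2-O(t^{-c}))\,tr_t$. Since $tr_t=qA_t$, (4) gives $N_t[0,x)>qN_t$. Thus $a_t<x$ and $U_t\le(1+\delta)r_t$. The bound on $V_t$ is symmetric. ∎

### 4.3 Proof of Theorem 2(b)

Put $\theta=q\kappa<1$, and choose $\eta>0$ with $\theta'=(1+\eta)^3\theta<1$. Choose $w_*$ small enough to be a censoring level and to ensure that $qg(w)\le(1+\eta)\theta w$ for $w\le w_*$. Censor at
$$w_0=w_*,\qquad w_t=\min\big(w_*,(1+\eta)r_t+t^{-1}\log^2t\big).$$

Then (E) holds. By (4), $w_t\le(1+\eta)^2r_t$ for large $t$, so $q\lambda_t\le qg(w_t)\le\theta'r_t$. Lemma 10 gives $U_t\sim V_t\sim r_t\to0$. Thus censoring is eventually inactive and the group polarizes.

Moreover, $\lambda_t\le(\kappa+o(1))r_t=(\theta+o(1))A_t/t$, so $N_t\sim A_t\le t^{\theta+o(1)}$. Lemma 8 completes the proof. ∎

### 4.4 Proof of Theorem 2(c)

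Regular variation means that $F(za)/F(a)\to z^\alpha$ as $a\downarrow0$. By monotonicity, this convergence is uniform for $z\in[0,2]$. Hence
$$\frac{L_a[0,za)}{F(a)^k}\longrightarrow\varphi(z):=k\alpha\int_0^zy^{\alpha-1}\min(y,2-y)^{\alpha(k-1)}dy\qquad(0\le z\le2).$$
The function $\varphi$ is strictly increasing, with $\varphi(1)=1$ and $\varphi(2)=\kappa_k(\alpha)$. This and its mirror image give the formula for $\kappa$.

Now let $q\kappa<1$, and consider the true process on the event of polarization. By (V1), (E) holds. By (V2),
$$\lambda_t=(\kappa_k(\alpha)+o(1))U_t+(\kappa_k(\beta)+o(1))V_t. \tag{7}$$
In particular $r_t\to0$. So there are infinitely many *record times*, at which $r_t=\min_{1\le s\le t}r_s$.

Let $t$ be a large record time, and put $x=x_0(r_t)$. By (5) and regular variation, $a_s\ge(1-o(1))x$ uniformly for $\sqrt t\le s<t$. Thus, for fixed $z\in(1,2)$,
$$A_t[0,zx)\ge(\varphi(z)-o(1))\,tr_t.$$
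Since $\varphi(z)>1$, (4) gives $a_t<zx$. Hence $U_t\le(z^{\alpha k}+o(1))r_t$, and likewise $V_t\le(z^{\beta k}+o(1))r_t$.

Take $z$ close to $1$. By (7), there is $\theta'<1$ such that $q\lambda_t\le\theta'r_t$ at every large record time. By (3), $t+1$ is then also a record time. So all large times are records, and Lemma 10 gives
$$U_t=(1+O(t^{-c/2}))r_t,\qquad V_t=(1+O(t^{-c/2}))r_t. \tag{8}$$
By (7), $\lambda_t=(q\kappa+o(1))A_t/t$, and the rates of left and right admissions have asymptotic ratio $\kappa_k(\alpha):\kappa_k(\beta)$. Both conclusions now follow from (4). ∎

## 5. The uniform case

Let $k=2$ and let $\nu$ be uniform, so that $\kappa=4$. Put $u_t=a_t$ and $v_t=1-b_t$. The pair $(u_t,v_t)$ lies in the triangle $\{u,v\ge0,\ u+v\le1\}$. The measure $\Lambda_t$ has density $\ell_{u_t}(x)+\ell_{v_t}(1-x)$ on $[0,1]$, and
$$G(u):=G_0(u)=2u^2-(2u-1)_+^2,\qquad G'(u)=4\min(u,1-u).$$

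Let $D_t(x)=N_t[0,x)-qN_t$. By (1), $u_t\ge x$ if and only if $D_t(x)\le0$. The drift of $D_t(x)$ is $h(x;u_t,v_t)$ for a continuous function $h$. Integrating the density gives
$$H(u,v):=h(u;u,v)=u^2+(u+2v-1)_+^2-(2v-1)_+^2-q\big(G(u)+G(v)\big).$$

**Lemma 11.** *Put $u^+=\limsup u_t$ and $u^-=\liminf u_t$. Almost surely:*

*(i) if $u^+>0$, then $(u_t,v_t)$ has a limit point $(u^+,v)$ with $H(u^+,v)\le0$;*

*(ii) if $0<u^-<1$, then it has a limit point $(u^-,v)$ with $H(u^-,v)\ge0$.*

*Proof.* We use the martingale strong law simultaneously for all rational $x,x'$.

Suppose (i) fails. By compactness and continuity, there is a rational $x\in(0,u^+)$ such that, at large times, $D_t(x)$ has nonnegative drift whenever $u_t\ge x$. Let $J_t$ be the number of $s<t$ with $u_s\ge x$. Then $J_t\to\infty$.

The martingale part of $D(x)$, summed over these steps, has maximum absolute value $o(J_t)$ up to time $t$. Considering the last time at which $D(x)$ was positive, we get $D_t(x)\ge-o(J_t)$.

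Fix a rational $x'\in(x,u^+)$. Each of these steps admits a member in $[x,x')$ with probability at least $L_x[x,x')>0$. So $N_t[x,x')\ge cJ_t$ for large $t$. Then $D_t(x')>0$, that is, $u_t<x'$, for all large $t$. This is a contradiction.

Suppose (ii) fails. There is then a rational $x'\in(u^-,\min(1,2u^-))$ such that, at large times, $D_t(x')$ has nonpositive drift whenever it is positive. Hence $D_t(x')\le o(t)$. For rational $x\in(u^-,x')$,
$$\liminf N_t[x,x')/t\ge L_{u^-}[x,x')>0.$$
So $D_t(x)<0$, and therefore $u_t\ge x$, for all large $t$. This is again a contradiction. ∎

We need three properties of $H$:
$$\partial_uH\ge(2-4q)u, \tag{9}$$
$$H(v,v)=(1-4q)v^2+(3v-1)_+^2\qquad(v\le1/2), \tag{10}$$
$$\partial_uH-\partial_vH>0\qquad(u\ne v,\ u+v<1). \tag{11}$$
The first two are immediate. For the third, compute
$$\partial_uH-\partial_vH=\big[2u-2(u+2v-1)_++4(2v-1)_+\big]-q\big(G'(u)-G'(v)\big).$$
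If $u<v$, the bracket is nonnegative and $G'(u)<G'(v)$. If $u>v$, the bracket equals $2\min(u,1-2v)\ge2(u-v)$, while $q(G'(u)-G'(v))\le4q(u-v)<2(u-v)$.

### Proof of Theorem 1(a)

Here $q>1/4$. By (10), $H(v,v)$ has the sign of $v-\xi$ for $0<v\le1/2$, where $\xi=1/(3-\sqrt{4q-1})<1/2$. We claim that
$$u>0,\quad u\ne\xi,\quad|v-\xi|\le|u-\xi|\quad\Longrightarrow\quad(u-\xi)H(u,v)>0. \tag{12}$$

To see this, move $u$ toward $\xi$ until it reaches the point $u'$ with $|u'-\xi|=|v-\xi|$. The point $(u',v)$ lies on the diagonal or on the line $u+v=2\xi$. By (10) or (11), $H(u',v)$ has the sign of $u'-\xi$. By (9), $H$ is strictly increasing in its first argument, and (12) follows.

Let $R=\limsup\max(|u_t-\xi|,|v_t-\xi|)$, and suppose $R>0$. By symmetry we may assume that $u^+=\xi+R$ or $u^-=\xi-R$. By (2), $u^->0$. Lemma 11 then gives a limit point that contradicts (12).

Thus $(u_t,v_t)\to(\xi,\xi)$, so $\Lambda_t\to4\xi^2\Pi_\xi$. Lemma 7 completes the proof. ∎

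### Proof of Theorem 1(c)

First let $q\le1/4$. By symmetry, assume $u^+\ge\limsup v_t$. If $u^+>0$, Lemma 11 gives $v\le\min(u^+,1/2)$ with $H(u^+,v)\le0$. By (9) and (10),
$$H(u^+,v)\ge H(v,v)\ge0,$$
and the first inequality is strict unless $v=u^+$. So $v=u^+$ and $H(v,v)=0$. We conclude that
$$\max(u_t,v_t)\to0\ \text{ if }q<\tfrac14,\qquad\limsup\max(u_t,v_t)\le\tfrac13\ \text{ if }q=\tfrac14. \tag{13}$$

For $q<1/4$ the group therefore polarizes almost surely, and Theorem 2(c) identifies the limit of $\mu_t$. Eventually $\lambda_t=2U_t+2V_t$, so (8) gives
$$A_{t+1}=A_t\big(1+4q/t+O(t^{-1-c/2})\big).$$
Hence $A_t/t^{4q}$, and with it $N_t/t^{4q}$, has a finite positive limit. ∎

### Proof of Theorem 1(b)

Let $q=1/4$. By (13), eventually $q\lambda_t=(U_t+V_t)/2$, and $\limsup r_t\le1/9$. By (13) and (V1), (E) holds for every rational $x_*\in(0,1/3)$, with $w^*=x_*^2$.

Put $\rho_t=\min(r_t,x_*^2)$. By (3) and (5),
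$$\rho_{t+1}\ge(1-t^{-1-c})\rho_t \tag{14}$$
for large $t$. A bounded positive sequence satisfying (14) has a positive limit. Letting $x_*\uparrow1/3$, we find that $r_t\to\xi^2$ for some $\xi\in(0,1/3]$.

By (5), $\liminf U_t\ge\xi^2$ and $\liminf V_t\ge\xi^2$. The Cesàro means of $(U_t+V_t)/2$ tend to $\xi^2$. So $(u_t,v_t)\to(\xi,\xi)$ along a set of times of density one, and Lemma 7 gives $N_t(\cdot)/t\to4\xi^2\Pi_\xi$.

It remains to show that $\xi$ can be small. Fix $0<\varepsilon<1/600$ and censor at
$$w_t=r_t+\varepsilon(t+1)^{-1/4}.$$
Since $q\lambda_t=(\tilde U_t+\tilde V_t)/2\le w_t$, induction using (3) gives $r_t\le\varepsilon\sum_{n\ge1}n^{-5/4}\le5\varepsilon$. So the levels are admissible, and (E) holds with $x_*=1/2$ and $w_*=1$.

As in (14), $r_t\to\zeta^2$ for some $\zeta>0$. We may therefore take $c=1/4$ in (5), so $\tilde U_t$ and $\tilde V_t$ equal $r_t+O(t^{-1/4})$. By (3), $r_t=\zeta^2+O(t^{-1/4})$. Hence $\tilde a_t$ and $\sqrt{w_t}$ both equal $\zeta+O(t^{-1/4})$.

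Direct integration gives $L_u[0,x)\ge x^2-2(x-u)_+^2$. Therefore
$$A_t[0,\sqrt{w_t})\ge tw_t-O(\sqrt t)=qA_t+(\varepsilon-o(1))t^{3/4}.$$
By Lemma 7, $a_t<\sqrt{w_t}$ for large $t$, and the same argument applies on the right. So censoring is eventually inactive, and $\lim qN_t/t\le5\varepsilon$. Lemma 8 gives $\mathbb P(\xi^2\le5\varepsilon)>0$ for the true process. ∎

## 6. Higher dimensions: proof of Theorem 3

Let $K$ be the convex body. In an ordered pair of candidates $(y,z)$, we regard $y$ as the prospective winner.

### Bodies that are not polytopes

By Straszewicz's theorem, the exposed points of $K$ are dense among its extreme points. So there are infinitely many. Choose $m\ge1/q$ of them, with disjoint neighborhoods $O_1,\dots,O_m$.

Take an interior point $z$ very near the $i$-th exposed point. Obtain $y$ by a very short step from $z$ along the inward normal of an exposing hyperplane. Then all points of $K$ at least as close to $z$ as to $y$ lie in $O_i$. This is an open condition on $(y,z)$, so it has some probability $c_i>0$.

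At any time some $O_i$ is light. Hence $\lambda_t\ge\min_ic_i$ for all $t$.

### Polytopes

We build a barrier from thin caps along one edge. Their widths are chosen so that the admission rates they guarantee add up to a harmonic sum, while the bound on the rate into a single cap is the same for all of them.

After a similarity, $K$ has an edge from $0$ to $e_1$, and $x_2\ge0$ on $K$ with equality exactly on that edge. Write $x=(x_1,x_2,x')$, where $x'$ is absent if $d=2$. There is $B\ge1$ such that
$$x_1\ge-Bx_2,\qquad|x'|\le Bx_2\qquad(x\in K),$$
because these convex conditions need only be checked at the vertices. Fix $j_0$ with $2^{1-j_0}B\le1/4$, and fix a ball in $K$ with center $o$ and radius $\rho$.

For $J>j_0$ and $0<h\le2^{-J-1}$, define
$$h_j=h\,j^{-1/(2d)},\qquad C_j=\{x\in K:x_2+2^{-j}x_1<h_j\}\qquad(j_0\le j\le J).$$
On $C_j$ we have
$$0\le x_2\le2h_j,\qquad|x'|\le2Bh_j,\qquad-2Bh_j\le x_1\le2^jh_j\le\tfrac12. \tag{15}$$
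In the rest of this section, constants depend only on $K$ and the bounds on the density.

**Step 1. If all the $C_j$ are light, then**
$$\lambda\ge c\,h^{2d}\sum_{j=j_0}^J\frac1j. \tag{16}$$

Put $\tau=\varepsilon h_j$, where $\varepsilon$ is a small constant. By convexity, $K$ contains the ball of radius $\tau\rho$ about $se_1+\tau o$ for each $s\in[0,1/2]$. Let $z$ be within $\tau\rho/2$ of the segment $\{se_1+\tau o:0\le s\le2^j\tau\}$, and let
$$y=z+r(\sigma,1,\omega),\qquad0<r<\frac{\tau\rho}4,\quad2^{-j}<\sigma<2^{1-j},\quad|\omega|\le\frac1{4B}.$$
Both points lie in $K$. These pairs have measure at least $c(2^j\tau^d)(2^{-j}\tau^d)\ge ch_j^{2d}$. The ranges of $\sigma$ make the sets of pairs disjoint for different $j$.

Let $f(x)=\sigma x_1+x_2+\langle\omega,x'\rangle$. On $K$ we have $f(x)\ge\frac12(x_2+2^{-j}x_1)$, as one checks separately for $x_1\ge0$ and $x_1<0$. Also $f(y)\le C\tau<h_j/2$ if $\varepsilon$ is small. Every voter $x$ who prefers $z$ has $f(x)<f(y)$, and so lies in $C_j$. Since $C_j$ is light, $y$ wins. This proves (16).

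**Step 2. For every group, every $j$ and every large $M$,**
$$\Lambda(C_j)\le CM^{d+1}h^{2d}+\frac CM\lambda. \tag{17}$$

Let $P$ be the bisector of $y$ and $z$. Let $w(P)$ be its distance from the nearer of the two supporting hyperplanes of $K$ parallel to it.

*Pairs with $w(P)\le Mh_j$.* Here $|y-z|\le2Mh_j$, and one of the two unit normals $n$ of $P$ satisfies
$$\langle y,n\rangle-\min_K\langle\cdot,n\rangle\le2Mh_j.$$
Suppose $y\in C_j$, and put $s=\max(y_1,0)$. By (15), $|y-se_1|\le Ch_j$. Since both $0$ and $2se_1$ lie in $K$, we obtain $s|n_1|\le CMh_j$. Given $y$, the possible points $z$ therefore have volume at most
$$C(Mh_j)^d\min(1,Mh_j/s).$$
Integrating over the region (15) gives at most $CM^{d+1}jh_j^{2d}=CM^{d+1}h^{2d}$.

*Pairs with $w(P)>Mh_j$.* Condition on $P$ and on the side $P^+$ containing $y$. These data determine whether $y$ wins. Write $P=\{x:\langle x,n\rangle=b\}$ and $z=y-2rn$, where $r=\langle y,n\rangle-b>0$. Then
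$$dy\,dz=2^dr^{d-1}\,dy\,db\,dn.$$
So the conditional law of $y$ is within constant factors of the probability measure $\pi$ with density proportional to $\operatorname{dist}(y,P)^{d-1}$ on the convex set
$$Q=K\cap K^P\cap P^+,$$
where $K^P$ is the reflection of $K$ in $P$.

Join $o$ to a point of $K$ on the other side of $P$ at distance at least $w(P)$ from $P$. By convexity, $K$ contains the ball of radius $\rho w(P)/\operatorname{diam}K$ about the point where this segment meets $P$. Half of that ball lies in $Q$. So $Q$ contains a ball of radius $c_1Mh_j$, with center $o'$, say.

Put $\delta=3/(c_1M)$ and $Q'=(1-\delta)Q+\delta o'$. Every point of $Q'$ is at distance at least $3h_j$ from $\partial K$, so $Q'$ misses $C_j$ by (15). Since $\operatorname{dist}(\cdot,P)$ is affine and nonnegative on $Q$, a change of variables gives $\pi(Q')\ge(1-\delta)^{2d-1}$. Thus $\pi(C_j)\le C/M$. Integrating over the winning oriented bisectors gives the second term of (17).

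**Step 3. Conclusion.** Choose $M$ large, and then $J$ large. By (16) and (17), the family $\{C_j\}$ is a $(q/2)$-barrier for every $h\le2^{-J-1}$. Its size does not depend on $h$. By (15), its sets avoid any given finite set of interior points once $h$ is small. Lemma 6 applies. ∎

## 7. Oscillation: proof of Theorem 4

We couple the two quantiles so that they follow an outward spiral.

**The distribution.** Take nine intervals of radius $0.01$, called *sites*, with the following centers and unnormalized masses.

| center | $-9$ | $-5$ | $-2.1$ | $-1.9$ | $-1$ | $0$ | $1.9$ | $2.1$ | $5$ |
|---|---|---|---|---|---|---|---|---|---|
| mass | $2q\delta$ | $\omega_-$ | $\eta$ | $\eta$ | $\delta$ | $m$ | $\eta$ | $\eta$ | $\omega_+$ |

Here $m=(1-2q)/(4q)$, $\delta$ is small, and $\eta=\delta^{2/3}$. The masses $\omega_\pm$ will be chosen near $1$. Spread each mass by a smooth density that is positive inside its site, and let $Z$ be the total mass. Call the four sites of mass $\eta$ *buffers*.

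Let $\mathcal T$ be the set of groups for which $a$ lies in a negative buffer and $b$ in a positive one. Equivalently,
$$N(-\infty,-3)\le qN<N(-\infty,-1.5),\qquad N(3,\infty)\le qN<N(1.5,\infty). \tag{18}$$
Put $D_1=N(-\infty,-2)-qN$ and $D_2=N(2,\infty)-qN$. Let $s_i=1$ if $D_i>0$, and $s_i=-1$ otherwise.

**The drift in $\mathcal T$.** Multiply all slate probabilities by $Z^2$. There are four kinds of slate.

1. Slates from two buffers have total weight $O(\eta^2)$.
2. The slate $\{-9,5\}$ has weight $W_1=4q\delta\omega_+$. It admits the candidate near $5$ if $s_1=-1$, and nobody otherwise.
3. The slate $\{-1,5\}$ has weight $W_2=2\delta\omega_+$. It admits the candidate near $-1$ if $s_2=-1$, and nobody otherwise.
4. For every other pair of sites, the midpoint of the centers is at distance at least $0.45$ from $\pm2$. So whether someone is admitted, and in which site, is the same throughout $\mathcal T$.

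The fourth kind contributes a fixed vector $(h_1,h_2)$ to the drift of $(D_1,D_2)$. Its entries are polynomials in the masses. At $\delta=\eta=0$,
$$h_1=\omega_-^2-qS,\qquad h_2=\omega_+^2-qS,\qquad S=\omega_-^2+\omega_+^2+2m(\omega_-+\omega_+).$$
Both entries vanish at $\omega_-=\omega_+=1$. There the Jacobian determinant in $(\omega_-,\omega_+)$ is $2-4q\ne0$. By the implicit function theorem, for small $\delta$ we can choose $\omega_\pm$ near $1$ so that
$$h_1=\tfrac12q(W_1+W_2),\qquad h_2=\tfrac12(qW_2-pW_1).$$

Admissions of the second and third kinds change $(D_1,D_2)$ by $(-q,p)$ and $(-q,-q)$, respectively. With $\gamma=q\delta\omega_+/Z^2$, the conditional drifts in $\mathcal T$ are therefore
$$\mathbb E\,\Delta D_1=\gamma\big(2qs_1+s_2+O(\delta^{1/3})\big),\qquad\mathbb E\,\Delta D_2=\gamma\big(-2ps_1+s_2+O(\delta^{1/3})\big). \tag{19}$$
Since $2q<1<2p$, for small $\delta$ there is $c>0$ with
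$$s_2\,\mathbb E\,\Delta D_1\ge c,\qquad s_1\,\mathbb E\,\Delta D_2\le-c. \tag{20}$$
Put $\Phi=2p|D_1|+|D_2|$. By convexity,
$$\mathbb E\,\Delta\Phi\ge2ps_1\,\mathbb E\,\Delta D_1+s_2\,\mathbb E\,\Delta D_2=\gamma\big(1+4pq+O(\delta^{1/3})\big)\ge\gamma. \tag{21}$$

**Staying in $\mathcal T$.** In $\mathcal T$, each buffer receives a member with probability at least a constant multiple of $\eta$, because a buffer candidate beats one at $-5$ or $5$ on the same side. Each of the four quantities $N(\cdot)-qN$ in (18) is obtained from $D_1$ or $D_2$ by adding or subtracting one buffer count. The drifts in (19) are $O(\delta)=o(\eta)$.

So for small fixed $\delta$, the slack in each inequality of (18) has bounded increments and uniformly positive drift in $\mathcal T$. By the exponential supermartingale bound, a group with all four slacks at least $R$ ever leaves $\mathcal T$ with probability at most $4e^{-cR}$.

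Such a group is reached with positive probability, as follows. First present slates in the site at $5$ that lie to the right of all members, until $N(-\infty,-3)\le qN$. These elections are unanimous. From then on, a candidate in the site at $-1.9$ or $1.9$ beats one in the site at $-9$. Admit $n$ members in each of these two buffers in this way. Since $0<q<1/2$, all four slacks tend to infinity with $n$.

Hence, with positive probability, the group eventually stays in $\mathcal T$.

**Failure of convergence.** On that event, suppose $\mu_t$ converges weakly. Since $\pm2\notin\operatorname{supp}\nu$, the ratios $D_i/N_t$ have limits $d_i$. By (21) and the martingale strong law, $\liminf\Phi_t/t>0$. As $N_t\le N_0+t$, we get $(d_1,d_2)\ne(0,0)$.

If $d_2\ne0$, then $s_2$ is eventually constant, and (20) with the strong law gives $d_1d_2>0$. If $d_1\ne0$, the same reasoning gives $d_1d_2<0$. Either case implies the other, so we have a contradiction.

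Finally, consider the process started from a founder at $0$ with a veto. The preliminary admissions near $5$ are unnecessary. The founder prefers the buffer candidates to those near $-9$. In $\mathcal T$ he prefers every winner, since $0\in[a,b]$. So the veto has no effect on these trajectories. ∎

**Remark.** The shape of the density within each site played no role. If it is constant on each site, Theorem 2(c) gives $p_c=3/4$ after rescaling. For $p>3/4$, polarization and perpetual oscillation then both have positive probability from the same initial group.

## 8. Consensus in the square: proof of Theorem 5

The upper bound is [4, Theorem 1.1]. We prove the lower bound using the caps of Section 6.

Let $K=[0,1]^2$. For integers $j\ge0$ with $2^jh\le1$, put
$$C(j,h)=\{x\in K:x_2+2^{-j}x_1<h\}.$$
Let $E(j,h)$ be the set of pairs $(y,z)$ with
$$z\in[0,2^jh/10]\times[0,h/10],\qquad y=z+r(\sigma,1),\quad0<r<h/10,\quad2^{-j}<\sigma<2^{1-j}.$$
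This set has measure $c_0h^4$ for an absolute constant $c_0>0$, and sets with different $j$ are disjoint. For such a pair $\sigma y_1+y_2<h$, so $C(j,h)$ contains $y$ and every voter who prefers $z$. Summing over $E(0,h),\dots,E(j,h)$ gives
$$N(C(j,h))=0\quad\Longrightarrow\quad\Lambda(C(j,h))\ge c_0(j+1)h^4. \tag{22}$$

For an arbitrary pair $(y,z)$, put
$$n=\frac{y-z}{|y-z|},\qquad\Delta=\langle y,n\rangle-\min_K\langle\cdot,n\rangle,\qquad\ell=1+\log\frac1{\max(|n_1|,\Delta/2)}.$$
Then $|y-z|\le\Delta$. So the region that prefers $z$ contains the image of $C(i,\Delta/2)$ under a symmetry of the square, where $i$ is the largest integer with $2^i\max(|n_1|,\Delta/2)\le1$. The candidate $y$ can beat $z$ only while this cap is empty. By (22), the expected number of times before $t$ at which $y$ would beat $z$ is at most $\min(t,C\Delta^{-4}\ell^{-1})$.

Let $I(y)$ be the integral of this bound over $z$. Put $\eta=t^{-1/4}$, and suppose $s:=y_1\le1/2$. Then $\Delta\ge s|n_1|$, so
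$$\operatorname{area}\{z:\Delta\le x\}\le Cx^2\min(1,x/s).$$
We sum over dyadic values of $\Delta$. For $s\le\eta$, using only $\ell\ge1$, we get $I(y)\le C\eta^{-2}$.

For $s>\eta$, put $\ell_s=1+\log(s/\eta)$. When $\Delta\le\sqrt{\eta s}$, we have $\max(|n_1|,\Delta/2)\le\Delta/s\le\sqrt{\eta/s}$, so $\ell\ge\ell_s/2$. For larger $\Delta$ we use $\ell\ge1$. This gives
$$I(y)\le\frac C{\eta s}\Big(\ell_s^{-3/4}+\sqrt{\eta/s}\Big).$$

Now take $h_j=\varepsilon\eta j^{-1/4}$ for $1\le j\le\log_2(1/(2\eta))$, where $\varepsilon<1$. The expected number of members admitted in $C(j,h_j)$ by time $t$ is at most
$$2\int_{C(j,h_j)}I(y)\,dy\le\frac{Ch_j}\eta\Big(1+\int_\eta^{2^j\eta}\big(\ell_s^{-3/4}+\sqrt{\eta/s}\big)\frac{ds}s\Big)\le\frac{Ch_j\,j^{1/4}}\eta=C\varepsilon .$$
An initial member lies in this cap with probability $O(\eta)$. So for small fixed $\varepsilon$ and large $t$, each cap is empty at time $t$ with probability at least $1/2$.

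When $C(j,h_j)$ is empty, every pair in $E(j,h_j)$ leads to an admission. Therefore
$$\mathbb E\lambda_t\ge c\sum_jh_j^4\ge\frac{c\log\log t}t .$$
Summing over $t$ proves the theorem. ∎
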